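# A figure-eight proof of the Bökstedt–Madsen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bökstedt and Madsen identified the classifying space of the $k$-tuple category of embedded cobordisms with an iterated loop space of a Thom space. We give a short, self-contained proof in every dimension and codimension. The central step is a delooping, previously obtained from Gromov's $h$-principle or from the theory of group-like monoids. We instead invert the delooping map by a formula: a slowly moving loop of manifolds is pulled back along a periodic figure eight.

## 1. Introduction

Fix $d,n\ge 0$ and put $N=d+n$. Let $\Psi$ be the space of smooth $d$-dimensional submanifolds of $\mathbb R^N$ that have no boundary and are closed as subsets. Its base point is $\emptyset$. Put
$$D^k=\{W\in\Psi : W\subset \mathbb R^k\times(-1,1)^{N-k}\},$$
so that $D^N=\Psi$. The affine planes together with $\emptyset$ form a subspace $T\subset\Psi$. It is a copy of the Thom space $\mathrm{Th}(U^\perp_{d,n})$ of the canonical $n$-plane bundle over the Grassmannian of $d$-planes in $\mathbb R^N$.

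Let $\mathcal C^k_{d,n}$ be the strict $k$-tuple category of collared $d$-manifolds embedded in the product of a $k$-dimensional box with $(-1,1)^{N-k}$. Its definition is recalled in §5.

**Theorem** (Bökstedt–Madsen [BM, Theorem 2.8]). *For $1\le k\le d+n$ there is a weak homotopy equivalence*
$$B\mathcal C^k_{d,n}\simeq\Omega^{d+n-k}\,\mathrm{Th}(U^\perp_{d,n}).$$
*Hence $\Omega B\mathcal C^k_{d,n}\simeq B\mathcal C^{k-1}_{d,n}$ for $k\geq2$, and $\Omega B\mathcal C^1_{d,n}\simeq\Omega^{d+n}\mathrm{Th}(U^\perp_{d,n})$.*

Following Galatius [Ga, §6], one obtains the theorem from three weak equivalences:
$$\text{(A)}\ \ B\mathcal C^k_{d,n}\to D^k,\qquad \text{(B)}\ \ D^k\to\Omega D^{k+1}\ \ (1\le k<N),\qquad \text{(C)}\ \ T\hookrightarrow\Psi .$$

### Previous proofs

The case $k=1$, $n=\infty$ is due to Galatius, Madsen, Tillmann and Weiss [GMTW].

Bökstedt and Madsen prove (A) using an abstract transversality theorem, regular neighbourhoods in simplicial spaces, and the metrizability of $\Psi$. They take (B) from Gromov's $h$-principle [Gr] and the microflexibility of the sheaf of submanifolds [RW]. They quote (C) from [Ga].

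The simplest route we know combines two other works.

* Schommer-Pries [SP] streamlined the comparison (A), and extended it to the $(\infty,k)$-category of bordisms.
* Galatius and Randal-Williams [GRW, §3] proved (B) without Gromov's theorem; see also Hatcher's exposition [H, §3]. That proof replaces $D^k$ by a topological monoid $\mathcal M$. It shows by a cobordism argument that $\pi_0\mathcal M$ is a group, identifies $B\mathcal M$ with a component of $D^{k+1}$, and applies the theorem that $\mathcal M\simeq\Omega B\mathcal M$ for group-like monoids.

### What is new

The main new point is an explicit inverse to (B) on compact families. Up to a reparametrization, it sends a loop of manifolds $u\mapsto F(u)$ to the single manifold
$$\{z : g(z)\in F(\varepsilon z_{k+1})\}.$$
Here $g$ winds an infinite strip around a figure eight, and $\varepsilon$ is small. Straight-line homotopies show that this is an inverse. This replaces the whole monoid argument, and equally the $h$-principle and the verification of its hypotheses.

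We also prove (A) directly, by an explicit map. We need no transversality to corners, no metrizability, no change of topology on the cut points, and no theorem about realizations of simplicial spaces.

The proof uses the implicit function theorem, Sard's theorem for real-valued functions, partitions of unity, and elementary topology. No result of the papers above is assumed.

Several ingredients are familiar. Smoothing of families, the zooming argument for (C), and the choice of cuts by Sard's theorem are in the spirit of [Ga, GMTW, GRW]. Barycentric weights are used to position manifolds in [H, §3]. The map $g$ is inspired by Thurston's corrugations [L] (see [Th] for closed formulas in convex integration), by holonomic approximation [EM], and by Kirby's torus trick [K]. To our knowledge, its use to invert (B) is new.

## 2. Families of manifolds

We use the topology of [BM, §2.1]: $V$ is near $W$ if, on a large compact set, it is the image of a $C^1$-small normal section of $W$. By the implicit function theorem, this amounts to the following criterion.

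> A family $(W_p)_{p\in P}$ is continuous if and only if its *graph* $\Gamma=\{(p,z):z\in W_p\}$ is closed in $P\times\mathbb R^N$ and is given, near each of its points, by an equation $f(p,z)=0$. Here $f(p,\cdot)$ is a smooth submersion to $\mathbb R^n$, and $f$ and $\partial_zf$ are continuous in $(p,z)$.

One can always take $f=z''-\varphi(p,z')$, where $z'$ consists of $d$ of the standard coordinates and $z''$ of the others. From now on, "family" means continuous family. For the $C^\infty$ topology of [GRW], one asks that all $z$-derivatives be continuous, and the proofs below are unchanged.

The continuous functions $W\mapsto\operatorname{dist}(z,W)\in[0,\infty]$ separate points, so $\Psi$ is Hausdorff. In particular, the continuous bijection $(V,v)\mapsto V+v$ from the compact space $\mathrm{Th}(U^\perp_{d,n})$ to $T$ is a homeomorphism.

Composing local equations gives a fact that we use throughout. *If smooth maps $h_p:\mathbb R^N\to\mathbb R^N$ vary continuously with their derivatives, and $h_p$ is transverse to $W_p$, then $h_p^{-1}W_p$ is a family.*

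Now let $P$ be a smooth manifold. Call a point of $\Gamma$ *rough* if there is no local equation near it that is smooth jointly in $(p,z)$. The rough points form a closed set.

**Lemma 1 (smoothing).** *Let $C\subset P\times\mathbb R^N$ be closed. Suppose that the rough points in $C$ form a compact subset of an open set $O$. Then there is a homotopy of the family, changing $\Gamma$ only inside a compact subset of $O$, after which $C$ contains no rough points.*

*Proof.* Cover the rough points in $C$ by open boxes $O_j=A_j\times B_j'\times B_j''$, $1\le j\le l$, with compact closures in $O$. Choose them so that every disc $\{(p,z')\}\times\overline{B_j''}$ of $\overline{O_j}$ meets $W_p$ exactly once, transversally and in its interior. By induction on $l$, it suffices to make the first box unnecessary.

In $\overline{O_1}$ the graph is given by $z''=\varphi(p,z')$. The rough points of $C$ not covered by the other boxes form a compact subset of $O_1$. Let $\chi:A_1\times B_1'\to[0,1]$ be smooth, compactly supported, and equal to $1$ near the projection of this subset. Deform $\varphi$ linearly to
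$$(1-\chi)\varphi+\chi\sum_\alpha\lambda_\alpha(p)\,\varphi(p_\alpha,z'),$$
where $(\lambda_\alpha)$ is a smooth partition of unity on $A_1$ and $p_\alpha\in\operatorname{supp}\lambda_\alpha$. The new function is smooth wherever $\varphi$ was, and also on the interior of $\{\chi=1\}$.

For a fine partition, the new function and its $z'$-derivative are uniformly as close as we like to the old ones. So the other boxes keep their property. The rough points lying over $\operatorname{supp}\chi\setminus\operatorname{int}\{\chi=1\}$ form a compact subset of the open set $\big((P\times\mathbb R^N)\setminus C\big)\cup O_2\cup\dots\cup O_l$, so they stay in that set. Thus $O_2,\dots,O_l$ cover the remaining rough points in $C$. ∎

## 3. Delooping by a figure eight

Fix $1\le k<N$. Write $y=z_{k+1}$, and let $e$ be the unit vector in that direction. Loops are parametrized by $\mathbb R\cup\{\infty\}$. The *scanning map* is
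$$\mathrm{sc}:D^k\to\Omega D^{k+1},\qquad \mathrm{sc}(W)(u)=W-ue .$$

**Proposition 2.** *The scanning map is a weak equivalence.*

*Proof.* Call a family in $D^{k+1}$ *bounded* if $|y|$ is uniformly bounded on its members. Scanning makes sense for bounded families. By rescaling $y$, homotopy classes of maps $P\to D^k$ are the same as bounded families over $P$ modulo bounded homotopy.

**Step 1: the figure eight.** Use the complex coordinate $\zeta=y+iz_k$; this is where $k\geq1$ is needed. Put
$$G(\zeta)=\tfrac12\sin2\zeta-i\cos\zeta,\qquad G'(\zeta)=\cos2\zeta+i\sin\zeta .$$
For real $\zeta$, if $G'(\zeta)$ is real then it equals $1$. So $(1-s)G'(\zeta)+s\ne0$ for all real $\zeta$ and all $s\in[0,1]$. By periodicity, the same holds on some strip $|z_k|\le\delta$.

Let $g:\mathbb R^N\to\mathbb R^N$ apply $G$ to $\zeta$ and fix the other coordinates. Put
$$\Sigma=[-\delta,\delta]^k\times\mathbb R\times[-1,1]^{N-k-1}.$$
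Since $g$ is periodic in $y$, we have:

* **(G1)** The set $Q=g(\Sigma)$ is compact.
* **(G2)** The matrices $(1-s)Dg(z)+sI$, for $z\in\Sigma$ and $s\in[0,1]$, form a compact set of invertible matrices.

We shall build manifolds in $\Sigma$ and stretch them out by pulling back along
$$c(z)=(\delta\tanh z_1,\dots,\delta\tanh z_k,\ z_{k+1},\dots,z_N).$$
The straight line from $c$ to the identity consists of open embeddings that preserve $y$. So $W\mapsto c^{-1}W$ is homotopic to the identity of $D^{k+1}$, by a homotopy that preserves $\emptyset$ and boundedness. All the pullbacks below leave the last $N-k-1$ coordinates alone, so they stay in $D^{k+1}$.

**Step 2: the inverse.** Let $P$ be $S^j$ or $S^j\times[0,1]$, and let $F:P\to\Omega D^{k+1}$ be continuous. Since $F_p(\infty)=\emptyset$,
$$\text{each compact subset of }\mathbb R^N\text{ misses }F_p(u)\text{ for all }p\text{ and all large }|u|. \tag{1}$$
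So the part of the graph of $(p,u)\mapsto F_p(u)$ lying in $P\times\mathbb R\times Q$ is compact. Call $F$ *good* if this part has no rough points.

For good $F$, $\varepsilon>0$, $s\in[0,1]$ and $u\in\mathbb R$, define
$$M_p(s,u)=c^{-1}\{z\in\Sigma:\ g(z+ue)\in F_p(\varepsilon u+\varepsilon sy)\}. \tag{2}$$
We claim that this is a family of manifolds for all small $\varepsilon$.

Its graph is closed. If $f(p,u,z)=0$ is a smooth local equation for $F$, then the set in braces has the equation
$$f\big(p,\ \varepsilon u+\varepsilon sy,\ g(z+ue)\big)=0,$$
whose $z$-derivative is
$$\partial_zf\circ Dg+\varepsilon s\,\partial_uf\,dy .$$
Only finitely many equations $f$ are needed, each on a compact set. By (G2), the first term then ranges in a compact set of surjections. The second term is uniformly $O(\varepsilon)$. So the sum is surjective for small $\varepsilon$, which proves the claim.

By (1) and (G1), $|u+sy|$ is uniformly bounded on $M_p(s,u)$. Therefore $u\mapsto M_p(s,u)$ is a loop, depending continuously on $(p,s)$. Moreover,
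$$\tau F_p:=M_p(1,0)=c^{-1}\{z\in\Sigma:\ g(z)\in F_p(\varepsilon y)\}$$
is a bounded family.

**Step 3: $\mathrm{sc}(\tau F)\simeq F$.** By (2), $\mathrm{sc}(\tau F_p)(u)=M_p(1,u)$. First deform this to $M_p(0,u)$. Then follow
$$c^{-1}\{z\in\Sigma:\ (1-s)\,g(z+ue)+sz\in F_p(\varepsilon u)\},\qquad 0\le s\le1 .$$
By (G2), these are pullbacks along local diffeomorphisms. For $z$ in a compact subset of $\Sigma$, the points $(1-s)g(z+ue)+sz$ stay in a compact set independent of $s$ and $u$. So by (1) this is a homotopy of loops. It ends at $c^{-1}F_p(\varepsilon u)$. Finally, deform $c$ to the identity and $\varepsilon$ to $1$.

**Step 4: $\tau(\mathrm{sc}\,W)\simeq W$.** Let $W$ be a family in $D^k$ with $\mathrm{sc}\,W$ good. Then $\tau(\mathrm{sc}\,W_p)$ is the value at $s=0$ of
$$c^{-1}\{z\in\Sigma:\ h_s(z)\in W_p\},\qquad h_s(z)=(1-s)\big(g(z)+\varepsilon ye\big)+sz .$$
By (G2), $Dh_s$ is invertible on $\Sigma$ for all $s\in[0,1]$ once $\varepsilon\le1$ is small. By (G1), the $y$-coordinate of $h_s(z)$ differs by a bounded amount from $((1-s)\varepsilon+s)\,y$, and this coefficient is at least $\varepsilon$. So we have a bounded homotopy. It ends at $c^{-1}W_p$, and we deform $c$ to the identity.

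**Step 5: conclusion.** We show that scanning is bijective on free homotopy classes of maps from $S^j$, for all $j\ge0$.

By Lemma 1, any $F:S^j\to\Omega D^{k+1}$ is homotopic to a good one. Here and below, we choose $O$ so that the manifolds stay in the required $D^{k+1}$ or $D^k$. Step 3 now gives surjectivity.

For injectivity, suppose that $\mathrm{sc}\,W^0\simeq\mathrm{sc}\,W^1$. Apply Lemma 1 to $W^0$ and $W^1$ with $C=S^j\times(Q+\mathbb Re)$, which meets their graphs in compact sets. This makes $\mathrm{sc}\,W^0$ and $\mathrm{sc}\,W^1$ good. Choose a homotopy between them that is stationary near its ends. By Lemma 1, make it good without changing the ends. Apply $\tau$ to it with a single small $\varepsilon$. Step 4 gives bounded homotopies
$$W^0\simeq\tau(\mathrm{sc}\,W^0)\simeq\tau(\mathrm{sc}\,W^1)\simeq W^1 .$$

In particular, scanning is bijective on $\pi_0$. It is injective on homotopy groups at every base point, because a freely null-homotopic sphere represents the trivial element. It is surjective on them because, in each component of a loop space, $\pi_1$ acts trivially on all homotopy groups. ∎

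## 4. Zooming in

**Proposition 3.** *The inclusion $T\subset\Psi$ is a weak equivalence.*

*Proof.* Let $P$ be a closed disc of any dimension. We deform a given map $W:(P,\partial P)\to(\Psi,T)$, through maps of pairs, into $T$.

The set $Z=\{p:0\in W_p\}$ is compact. Since the Grassmannian is a Euclidean neighbourhood retract, the normal planes $L_p=(T_0W_p)^\perp$, $p\in Z$, extend continuously to a neighbourhood of $Z$. By the implicit function theorem, there are an open set $U\supset Z$ and a ball $B$ about $0$ such that, for $p\in U$,
$$W_p\cap L_p\cap B=\{a_p\},$$
the intersection is transverse, and $a_p$ is continuous in $p$. Note that $a_p=0$ exactly when $p\in Z$.

For $p\in U$ and $s\in[0,1]$, put
$$W_{p,s}=a_p+s^{-1}(W_p-a_p)\quad(s>0),\qquad W_{p,0}=a_p+T_{a_p}W_p .$$
This is continuous at $s=0$. Indeed, if $f$ is an equation for $W$ near $(p,a_p)$, then $s^{-1}f(p,a_p+s(z-a_p))$ and its $z$-derivative extend continuously to $s=0$.

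Moreover, $0\in W_{p,s}$ if and only if $a_p=0$. For $s>0$, the condition says that the point $(1-s)a_p\in L_p\cap B$ lies in $W_p$. For $s=0$, it says that $a_p\in T_{a_p}W_p\cap L_p=0$.

Choose a continuous $\rho:P\to[0,1]$, supported in $U$ and equal to $1$ on a neighbourhood $U'$ of $Z$. The homotopy $W_{p,\,1-s\rho(p)}$, stationary outside $U$, makes the family affine over $U'$ and does not change $Z$.

Next choose $\rho':P\to[0,1]$, supported in $U'$ and equal to $1$ on $Z$. Pull back along $z\mapsto(1-s+s\rho'(p))z$. The factor vanishes only for $p\notin Z$, where the manifold misses $0$, so these maps are transverse. At $s=1$ every member of the family is affine or empty. Both homotopies preserve $T$. ∎

## 5. The cobordism category

### Definition

A *wall* in direction $i\le k$ is a hyperplane $\{z_i=a\}$. We say that $W$ is *cylindrical* at this wall if, for some $\eta>0$, the condition $z\in W$ is independent of $z_i\in(a-\eta,a+\eta)$. This property survives pullback along any continuous coordinatewise map whose $i$th component fixes $a$.

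For $\mathbf m=(m_1,\dots,m_k)$, let $E_{\mathbf m}$ be the space of pairs $(W,a)$ of the following kind. The datum $a$ consists of walls $a^i_0\le\dots\le a^i_{m_i}$ in each direction $i$, and $W\in D^k$ is cylindrical at all of them. We topologize $E_{\mathbf m}$ as a subspace of $D^k\times\prod_i\mathbb R^{m_i+1}$. Deleting and repeating walls makes $E$ a $k$-fold simplicial space.

**Lemma 4 (inserting cylinders).** *Let $(W,a)\in E_{\mathbf m}$ and $\Phi=\Phi^1\times\dots\times\Phi^k\times\mathrm{id}$. Suppose that each $\Phi^i:\mathbb R\to\mathbb R$ is continuous and piecewise linear with slopes $0$ and $1$, and that its values on flat pieces are among the $a^i_j$. Then $\Phi^{-1}W$ lies in $D^k$ and depends continuously on $(W,a,\Phi)$, with the compact-open topology on $\Phi$.*

*Proof.* The graph is closed. Near a point of $W$, and for nearby parameters, take an equation $f=z''-\varphi(p,z')$. Only the walls through this point can meet a sufficiently small neighbourhood. Their coordinate directions are tangent to $W$, so they occur among the $z'$. Hence $f$ is independent of $z_i$ near each wall of direction $i$ in the neighbourhood.

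It follows that $f(\Phi(z+\xi))=f(\Phi(z)+\xi)$ for each $z$ and all sufficiently small $\xi$. Thus $f\circ\Phi$ is smooth in $z$, with derivatives $(\partial_z^\alpha f)\circ\Phi$, and it is the required local equation. ∎

Let $r:E_{\mathbf m}\to E_{\mathbf m}$ pull $W$ back along the map that sends each $z_i$ to the nearest point of $[a^i_0,a^i_{m_i}]$. By Lemma 4 it is continuous. Put $C_{\mathbf m}=r(E_{\mathbf m})$, with the subspace topology.

An element of $C_{\mathbf m}$ is exactly a composable grid of collared cobordisms over the box $\prod_i[a^i_0,a^i_{m_i}]$, with its outer collars extended to infinity. The simplicial operators delete or repeat walls and then apply $r$. This is the multinerve of $\mathcal C^k_{d,n}$ from [BM, §§2.2–2.3]; the conditions imposed there at corners follow from those at single walls. So $B\mathcal C^k_{d,n}=|C|$, and we have maps
$$|C|\xleftarrow{\ r\ }|E|\xrightarrow{\ \pi\ }D^k,$$
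where $\pi$ forgets the walls.

The realization $|E|$ is a quotient of $\coprod E_{\mathbf m}\times\Delta^{\mathbf m}$, where $\Delta^{\mathbf m}=\prod_i\Delta^{m_i}$. Regard the barycentric coordinates $t^i_j$ as weights on the walls. A point of $|E|$ is then a pair $(W,\mu)$, where each $\mu^i=\sum_jt^i_j\delta_{a^i_j}$ is a finitely supported probability measure on walls at which $W$ is cylindrical. Points of $|C|$ have the same description, except that $W$ is remembered only over the box spanned by the supports.

### Forgetting the walls

**Proposition 5.** *The map $\pi:|E|\to D^k$ is a weak equivalence.*

*Proof.* Take a family $W_p$ over a closed disc $P$, with a lift $(W_p,\mu_p)$ over $\partial P$. It suffices to deform the two together until the lift extends over $P$.

All the $\mu^i_p$ are supported in a single interval $[-R,R]$. Otherwise, for a sufficiently fast growing continuous $\gamma\geq0$, the continuous function $\sum_i\int\gamma\,d\mu^i_p$ would be unbounded on $\partial P$.

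We create new walls in $(R,R+1)$, one direction at a time. Fix a diffeomorphism $\psi:\mathbb R\to(-R-2,R+2)$ that is the identity on $[-R-1,R+1]$. Put $K=[-R-2,R+2]^N$.

Consider direction $i$. For $b\in(R,R+1)$, let $U_b$ be the set of $p$ such that $z_i|_{W_p}$ has no critical point in $K\cap\{z_i=b\}$. These sets are open because $K$ is compact, and they cover $P$ by Sard's theorem. Pass to a finite subcover, and choose:

* a partition of unity $(\lambda_b)$ subordinate to it;
* functions $\chi_b:P\to[0,1]$, supported in $U_b$ and equal to $1$ near $\operatorname{supp}\lambda_b$;
* disjoint closed intervals $I_b\subset(R,R+1)$ around the points $b$;
* smooth nondecreasing maps $\kappa_b:\mathbb R\to\mathbb R$ that are the identity outside $I_b$, are constantly $b$ near $b$, and have no other critical value.

Let $h_p:\mathbb R^N\to\mathbb R^N$ act by
$$\psi+\sum_b\chi_b(p)(\kappa_b-\mathrm{id})$$
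on coordinate $i$, by $\psi$ on the rest of the first $k$ coordinates, and by the identity on the others.

The derivative of $h_p$ is singular only over levels $z_i=b$ with $\chi_b(p)=1$, and there its image is $\ker dz_i$. Also $h_p(\mathbb R^N)\cap W_p\subset K$. So $h_p$ is transverse to $W_p$. For $s<1$, the map $(1-s)\,\mathrm{id}+sh_p$ is a local diffeomorphism. Pulling back along these maps deforms the family so that $W_p$ becomes cylindrical at $\{z_i=b\}$ whenever $\chi_b(p)=1$. The deformation preserves all cylindrical walls near $[-R,R]$, and the new walls already made in other directions. Put $\nu^i_p=\sum_b\lambda_b(p)\delta_b$.

After treating all $k$ directions, we have a family $W'_p$ with a continuous lift $(W'_p,\nu_p)$ over all of $P$. Over $\partial P$, the given lift has moved to $(W'_p,\mu_p)$. The homotopy
$$\big(W'_p,\ (1-s)\mu_p+s\nu_p\big)$$
joins it to the new lift.

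It remains to check that the two homotopies over $\partial P$ are continuous for the quotient topology. Their formulas are defined on $Y\times[0,1]$, where $Y\subset|E|\times\partial P$ is the closed set of $((W,\mu),p)$ with $W=W_p$ and all $\mu^i$ supported in $[-R,R]$. As $\partial P\times[0,1]$ is compact Hausdorff, $Y\times[0,1]$ is a quotient of its preimage in $\coprod E_{\mathbf m}\times\Delta^{\mathbf m}\times\partial P\times[0,1]$.

Fix a point of this preimage. Its walls outside $[-R,R]$ have weight zero throughout a neighbourhood, and can be discarded. The others stay near $[-R,R]$, to the left of all the $I_b$. So on a neighbourhood, each formula lifts continuously to a single $E_{\mathbf m'}\times\Delta^{\mathbf m'}$. ∎

### Forgetting what lies outside the box

**Proposition 6.** *There is a weak equivalence $\sigma:|C|\to|E|$.*

*Proof.* The idea is to pull the slices of $W$ apart and fill the gaps with cylinders, so that a slice about to be forgotten moves off to infinity. Fix a continuous nondecreasing $\theta:[0,1]\to[-\infty,\infty]$ that vanishes on $[\frac14,\frac34]$, with $\theta(0)=-\infty$ and $\theta(1)=\infty$. For $L\in[0,\infty]$, put $\theta_L=\max(-L,\min(\theta,L))$.

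In one direction, take walls $a_0\le\dots\le a_m$ with weights $t_j$. Put $w_j=t_0+\dots+t_j$ and $w_{-1}=0$. Let $\Phi_L:\mathbb R\to\mathbb R$ be the continuous function that equals $a_j$ on
$$[\,a_j+\theta_L(w_{j-1}),\ a_j+\theta_L(w_j)\,]$$
and has slope $1$ elsewhere. Explicitly, with $a_{-1}=-\infty$ and $a_{m+1}=\infty$,
$$\Phi_L(x)=\sum_{j=-1}^{m}\max\big(a_j,\ \min(x-\theta_L(w_j),\,a_{j+1})\big)-\sum_{j=0}^m a_j .$$
This is continuous in $(a,t,L,x)$. It is unchanged by deleting a wall of weight zero or merging equal walls, so it depends only on the measure. Also $\Phi_0=\mathrm{id}$, and $\Phi_\infty$ takes values in the convex hull of the support. We also write $\Phi_L$ for the product of these maps over all $k$ directions, as in Lemma 4.

For $0\le s\le\frac13$, let $\mu[s]$ be obtained by removing mass $s$ from both ends of each $\mu^i$ and renormalizing. Define
$$\sigma(W,\mu)=\big(\Phi_\infty^{-1}W,\ \mu[\tfrac13]\big).$$

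To see that this is well defined and continuous, fix a point of $C_{\mathbf m}\times\Delta^{\mathbf m}$. In each direction, keep the walls with $w_j>\frac14$ and $w_{j-1}<\frac34$. Throughout a neighbourhood, these walls carry all of $\mu[\frac13]$ and are fixed by $\Phi_\infty$. So $\Phi_\infty^{-1}W$ is cylindrical at them, and Lemma 4 gives continuity.

The map $\Phi_\infty$ is the identity between these walls. Hence
$$r\sigma(W,\mu)=r(W,\mu[\tfrac13]),$$
and $r(W,\mu[s])$ is a homotopy from the identity to $r\sigma$. On the other hand,
$$\pi\sigma r(W,\mu)=\Phi_\infty^{-1}W,$$
and $\Phi_L^{-1}W$, for $L\in[0,\infty]$, is a homotopy from $\pi$ to $\pi\sigma r$. By Proposition 5, $\sigma r$ is therefore a weak equivalence. Since $r\sigma$ is one too, so is $\sigma$. ∎

## 6. Proof of the theorem

Propositions 5 and 6 give (A), Proposition 2 gives (B), and Proposition 3 gives (C). Since $\Omega$ preserves based weak equivalences, all the maps
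$$B\mathcal C^k_{d,n}\xrightarrow{\ \pi\sigma\ }D^k\longrightarrow\Omega D^{k+1}\longrightarrow\cdots\longrightarrow\Omega^{N-k}\Psi\longleftarrow\Omega^{N-k}\,\mathrm{Th}(U^\perp_{d,n})$$
are weak equivalences. Taking loops at the empty manifold gives the remaining assertions. ∎

**Remarks.**

1. These maps are compatible with the inclusions $\mathbb R^N\subset\mathbb R^{N+1}$. Passing to the colimit gives $B\mathcal C^k_{d,\infty}\simeq\Omega^{\infty-k}MTO(d)$. For $k=1$ this is the theorem of [GMTW].
2. No homotopy in §5 moves a wall. So the proof applies equally when the wall positions are given the discrete topology.
3. Co-orientations are carried along by every construction above. So the oriented version of the theorem has the same proof.
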